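\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}{Example}
\numberwithin{equation}{section}

\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Rh}{\widehat{R}}
\newcommand{\nh}{\widehat{\nu}}
\newcommand{\hh}{\widehat{h}}
\newcommand{\Lh}{\widehat{L}}
\newcommand{\tK}{\widetilde{K}}
\newcommand{\bs}{\bar{\sigma}}
\newcommand{\bk}{\bar{\kappa}}
\newcommand{\bt}{\bar{\tau}}
\newcommand{\charge}{\mathrm{charge}}
\newcommand{\cocharge}{\mathrm{cocharge}}
\newcommand{\qbinom}[2]{\binom{#1}{#2}_q}

\begin{document}

\title[The rigged configuration formula]
{A short proof of the rigged configuration formula
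for generalized Kostka-Foulkes polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The generalized Kostka-Foulkes polynomial of a dominant sequence of
rectangles is a generating function for rigged configurations. We prove
this by expanding one constant term with the $q$-binomial theorem.
Inadmissible configurations drop out because an antisymmetric series has
no constant term. We also give a direct proof of the transpose symmetry
of rigged configurations.
\end{abstract}

\maketitle

\section{Introduction}

Let $R=(R_1,R_2,\dots)$ be a finite sequence of rectangular partitions,
and expand the product of their Schur functions:
\begin{equation*}
  s_{R_1}s_{R_2}\dotsm=\sum_\la LR^\la_R\, s_\la .
\end{equation*}
The Littlewood-Richardson (LR) coefficient $LR^\la_R$ has two
$q$-analogues of very different appearance. The polynomial $K_{\la;R}(q)$
of Shimozono and Weyman \cite{SW} is an alternating sum that comes from an
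Euler characteristic. The polynomial $RC_{\la;R}(q)$ counts the rigged
configurations of Kirillov and Reshetikhin \cite{KR}. The central
assertion of the paper \cite{KS} of Kirillov and Shimozono is that
\begin{equation}\label{intro main}
  q^{n(R)}K_{\la;R}(q^{-1})=RC_{\la;R}(q)
\end{equation}
when the widths of the rectangles weakly decrease, where $n(R)$ is an
explicit integer. In \cite{KS} this is a conjecture, supported by the
Kostka-Foulkes and two-column Macdonald-Kostka cases. The principal
general result proved there is the symmetry
\begin{equation}\label{intro transpose}
  RC_{\la^t;R^t}(q)=q^{n(R)}RC_{\la;R}(q^{-1}).
\end{equation}
We prove both \eqref{intro main} and \eqref{intro transpose} in full
generality. The only prerequisites are the $q$-binomial theorem and
textbook facts on Schur functions \cite[Chapter I]{Mac}.

The first proof of \eqref{intro main} has two parts. Shimozono \cite{Sh}
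expressed $K_{\la;R}(q)$ as a sum over LR tableaux. Kirillov, Schilling
and Shimozono \cite{KSS} established a bijection from these tableaux to
rigged configurations, and matched the statistics by showing that it is
compatible with evacuation, transposition and certain embeddings. Lauda
and Panova \cite{LP} recently shortened the matching of statistics for
special shapes and three equal rectangles. Naoi \cite{Na} obtained the
crystal version of the formula from Demazure modules and fusion products.

The work closest to ours is that of Di Francesco and Kedem. Extending
their treatment \cite{DK1} of the case $q=1$, they wrote the sum over
configurations as a constant term in solutions of the quantum $Q$-system
\cite{DK2}. There the inadmissible terms are removed by a polynomiality
property, which rests on the Laurent phenomenon for quantum cluster
algebras. In \cite{DK3} they represented the quantum $Q$-system by
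difference operators. Using its conserved quantities and the resulting
$q$-Toda equations, they showed that products of these operators generate
the sums over configurations. Combined with the operator formula for
$K_{\la;R}(q)$ of Shimozono and Zabrocki \cite{SZ}, this gives an
algebraic proof of \eqref{intro main}.

We borrow a good deal from these papers. The operators and their inversion
by geometric series appear in \cite{DK3}. The $q$-binomial expansion of the
$Q$-system, the shape of the operator product in \eqref{F def}, and the
plan of discarding inadmissible terms one part size at a time come from
\cite{DK1,DK2}. Our derivation of the quadratic relations is the method of
\cite{SZ}, carried out in finitely many variables.

The simplification is to do the whole calculation on formal series in
$x_1,\dots,x_n$, and to take the ordinary constant term after multiplying
by the Vandermonde determinant. The identification with $K_{\la;R}(q)$ is
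then the usual extraction of a Schur coefficient, and the inadmissible
terms vanish because of a symmetry in two adjacent variables. These two
observations replace the conserved quantities, the Toda equations and the
Laurent phenomenon. No tableaux are used.

For \eqref{intro transpose} we use the same map as \cite{KS}, but define it
by one equation that is visibly symmetric. The proof in \cite{KS} needs a
lemma on vacancy numbers, which is deduced there from the theorem that
rigged configurations are counted by $LR^\la_R$. A one-paragraph induction
takes the place of that theorem.

Section \ref{op sec} defines $K_{\la;R}(q)$ and expresses it by difference
operators. Section \ref{RC sec} describes configurations as chains of
weights, and Section \ref{CT sec} proves \eqref{intro main}. Section
\ref{transpose sec}, with the appendix, proves \eqref{intro transpose}
without using the operators. Section \ref{cons sec} records some
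consequences. The conjectures of \cite{KS} about tableaux are not
considered here.

\section{Definition and operator formula for $K_{\la;R}(q)$}
\label{op sec}

Throughout, $R_i$ has $\eta_i$ rows and $\mu_i$ columns, and
$p=\sum_i\eta_i$. The sequence $R$ is \textit{dominant} if
$\mu_1\ge\mu_2\ge\dotsb$. An integer vector is \textit{dominant} if it is
weakly decreasing. The results of this section are known \cite{SZ,DK3},
and we include complete proofs.

\subsection{Generating function}
For variables $z=(z_1,\dots,z_p)$ and $\gamma\in\Z^p$ put
\begin{equation*}
  \pi f=\sum_{w\in S_p}w\Bigl(f\prod_{i<l}(1-z_l/z_i)^{-1}\Bigr),
  \qquad s_\gamma(z)=\pi z^\gamma .
\end{equation*}
Let $\rho=(\dots,2,1,0)$, with as many entries as there are variables.
Since $s_\gamma$ is a ratio of alternants, it obeys the
\textit{straightening rule}. It is zero if $\gamma+\rho$ has a repeated
entry. Otherwise it is $\pm s_\la$, where $\la+\rho$ is the decreasing
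rearrangement of $\gamma+\rho$ and the sign is that of the sorting
permutation. Grouping the permutations $w$ into cosets gives, for
$\gamma\in\Z^a$ and $\delta\in\Z^{p-a}$,
\begin{equation}\label{coset}
  s_{(\gamma,\delta)}(z)=\sum_{\substack{I\sqcup J=[p]\\|I|=a}}
  s_\gamma(z_I)\,s_\delta(z_J)\prod_{i\in I,\,l\in J}(1-z_l/z_i)^{-1}.
\end{equation}
Here $[p]=\{1,\dots,p\}$ and $z_I=(z_i)_{i\in I}$.

Cut $[p]$ into consecutive blocks of sizes $\eta_1,\eta_2,\dots$. Let
$\Omega_\eta$ be the product of $(1-qz_i/z_l)^{-1}$ over all $i<l$ in
different blocks, expanded in powers of $q$. Let $\gamma(R)\in\Z^p$ be the
concatenation of the $R_i$. The definition of \cite{SW} is
\begin{equation*}
  \pi\bigl(z^{\gamma(R)}\Omega_\eta\bigr)
  =\sum_{\la\in\Z^p\text{ dominant}}K_{\la;R}(q)\,s_\la(z).
\end{equation*}
For a partition $\la$ with more than $p$ parts we set $K_{\la;R}(q)=0$.
Fix $n\ge p$ and $x=(x_1,\dots,x_n)$, and let
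\begin{equation*}
  G_R=\sum_{\la\text{ a partition}}K_{\la;R}(q)\,s_\la(x).
\end{equation*}
Only partitions of $\sum_i|R_i|$ occur in this sum.

\subsection{Difference operators}
Give $\Z^n$ its standard basis $\epsilon_1,\dots,\epsilon_n$ and inner
product. Write
\begin{equation*}
  \omega_a=\epsilon_1+\dots+\epsilon_a,\qquad
  \alpha_a=\epsilon_a-\epsilon_{a+1},\qquad
  \Gamma=\NN\alpha_1+\dots+\NN\alpha_{n-1}.
\end{equation*}
Let $\OO=\QQ(q)[[x_2/x_1,\dots,x_n/x_{n-1}]]$, with maximal ideal $\mm$.
Let $\FF=\sum_{\delta\in\Z^n}x^\delta\OO$ be the ring of formal series
whose exponents lie in a finite union of sets $\delta-\Gamma$. For
$i\ne l$ each $x_i-q^rx_l$ is a unit of $\FF$. All our operators act on
$\FF$.

For $I\subseteq[n]$ let $T_I$ replace $x_i$ by $qx_i$ for every $i\in I$,
and let
\begin{equation*}
  A_I=\prod_{i\in I,\,l\notin I}(1-x_l/x_i)^{-1},\qquad
  x^I=\prod_{i\in I}x_i .
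\end{equation*}
For $\gamma\in\Z^a$ and $j\in\Z$ define
\begin{equation}\label{D def}
  H_\gamma=\sum_{|I|=a}s_\gamma(x_I)A_IT_I,\qquad
  D_{a,j}=H_{(j^a)}=\sum_{|I|=a}(x^I)^jA_IT_I .
\end{equation}
Thus $D_{0,j}=1$, and $D_{a,j}=0$ for $a>n$. By \eqref{coset},
$D_{a,0}1=1$ for $a\le n$.

\begin{prop}\label{product}
$G_R=D_{\eta_1,\mu_1}D_{\eta_2,\mu_2}\dotsm 1$.
\end{prop}

\begin{proof}
Let $a=\eta_1$ and $\Rh=(R_2,R_3,\dots)$. We show that
$G_R=D_{a,\mu_1}G_{\Rh}$. Split $z$ into its first $a$ variables $z'$ and
the rest $z''$. By Cauchy's identity the factors of $\Omega_\eta$ that
involve $z'$ have product
$\sum_\sigma q^{|\sigma|}s_\sigma(z')s_\sigma(1/z'')$, summed over
partitions with at most $\min(a,p-a)$ parts. By \eqref{coset} we may
compute $\pi$ by applying it separately in $z'$ and $z''$ and then
replacing $s_\gamma(z')s_\delta(z'')$ by $s_{(\gamma,\delta)}(z)$. Hence
\begin{equation}\label{first block}
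  \pi\bigl(z^{\gamma(R)}\Omega_\eta\bigr)=\sum_\tau K_{\tau;\Rh}(q)
  \sum_{\sigma,\kappa}q^{|\sigma|}LR^\tau_{\sigma,\kappa}\,
  s_{(R_1+\sigma,\kappa)}(z).
\end{equation}
Here $\tau,\kappa\in\Z^{p-a}$ are dominant, and $LR^\tau_{\sigma,\kappa}$
is the coefficient of $s_\tau$ in $s_\sigma s_\kappa$, which is also that
of $s_\kappa(z'')$ in $s_\sigma(1/z'')s_\tau(z'')$.

If the last entry of $\kappa$ is negative, the index $(R_1+\sigma,\kappa)$
cannot straighten to a partition. In the other terms $\kappa$, and hence
$\tau$, is a partition. The index is then nonnegative, so it gives zero or
straightens to a partition, and appending zeros does not affect the
outcome. So $G_R$ is obtained from \eqref{first block} by keeping these
terms, padding the indices to length $n$, and replacing $z$ by $x$. The
inner sum then equals $D_{a,\mu_1}s_\tau(x)$, by \eqref{coset} and
\begin{equation*}
  T_Is_\tau(x)=\sum_{\sigma,\kappa}q^{|\sigma|}LR^\tau_{\sigma,\kappa}\,
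  s_\sigma(x_I)\,s_\kappa(x_{[n]\setminus I}).\qedhere
\end{equation*}
\end{proof}

\subsection{Quadratic relations}

\begin{prop}\label{relations}
For $a,b\ge1$ and $j\in\Z$,
\begin{align}
  D_{a,j}D_{b,j}&=D_{b,j}D_{a,j},\label{rel1}\\
  D_{a,j}D_{b,j+1}&=q^{\min(a,b)}D_{b,j+1}D_{a,j},\label{rel2}\\
  q^aD_{a,j+1}D_{a,j-1}&=D_{a,j}^2-D_{a+1,j}D_{a-1,j}.\label{rel3}
\end{align}
\end{prop}

\begin{proof}
Let $U,V,W$ be lists of new variables. Define linear maps from Laurent
polynomials to operators by $[U^\gamma V^\delta]_{U|V}=H_\gamma H_\delta$
and $[U^\gamma V^\delta]_{UV}=H_{(\gamma,\delta)}$, and likewise for three
lists. Put $E(U,V)=\prod_{u\in U,v\in V}(1-qu/v)$. We claim that
\begin{equation}\label{merge}
  [gE(U,V)]_{U|V}=[g]_{UV}.
\end{equation}
Take $g=U^\gamma V^\delta$. Since $E$ is symmetric in each list, the left
side is
\begin{equation*}
  \sum_{|I|=|U|,\ |J|=|V|}E(x_I,T_I(x_J))\;s_\gamma(x_I)A_I\;
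  T_I\bigl(s_\delta(x_J)A_J\bigr)\;T_IT_J .
\end{equation*}
If $i\in I\cap J$, the term contains the factor $1-qx_i/(qx_i)=0$. If $I$
and $J$ are disjoint, then
\begin{equation*}
  E(x_I,x_J)\,A_I\,T_I(A_J)
  =A_{I\cup J}\prod_{i\in I,\,l\in J}(1-x_l/x_i)^{-1},
\end{equation*}
and \eqref{merge} follows from \eqref{coset}. Applying \eqref{merge} in two
ways to $[gE(U,V)E(V,W)]_{U|V|W}$ gives
\begin{equation}\label{move}
  [gE(V,W)]_{UV|W}=[gE(U,V)]_{U|VW}.
\end{equation}

The relations are the following five cases of \eqref{move}, in which $b>a$
and $g$ is a monomial whose exponent is constant on each list.
\begin{equation*}
{\small
\begin{array}{c|c|c}
|U|,|V|,|W|&\text{exponents}&\text{equation \eqref{move}}\\ \hline
a,\,b-a,\,a&j,\,j,\,j&D_{b,j}D_{a,j}=D_{a,j}D_{b,j}\\
a,\,b-a,\,a&j,\,j,\,j+1&D_{b,j}D_{a,j+1}=q^aD_{a,j+1}D_{b,j}\\
a,\,b-a,\,a&j,\,j+1,\,j+1&q^aD_{b,j+1}D_{a,j}=D_{a,j}D_{b,j+1}\\
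a-1,\,1,\,a&j,\,j,\,j+1&D_{a,j}D_{a,j+1}-q^aD_{a,j+1}D_{a,j}=0\\
a,\,1,\,a-1&j,\,j,\,j&D_{a+1,j}D_{a-1,j}=D_{a,j}^2-q^aD_{a,j+1}D_{a,j-1}
\end{array}}
\end{equation*}
To check the table, note that each $v\in V$ contributes the factor
$\sum_{d=0}^{|W|}(-qv)^de_d(1/W)$ on the left of \eqref{move}, and the
factor $\sum_{d=0}^{|U|}(-q/v)^de_d(U)$ on the right. Here $e_d$ is the
elementary symmetric polynomial. By straightening, a run of entries
$(k^r,k+d)$ or $(k-d,k^r)$ in the index of $H$ gives zero if $1\le d\le r$.
If $d=r+1$, these runs may be replaced by $((k+1)^{r+1})$ and
$((k-1)^{r+1})$ respectively, at the cost of a sign $(-1)^r$.

Examine the variables of $V$ from first to last on the left, and from last
to first on the right. In the first three lines each variable is forced to
take $d=0$, with two exceptions. The last variable on the right of line 2
and the first variable on the left of line 3 are forced to take $d=a$. In
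line 4, the values $d=0,a$ survive on the left and none survives on the
right. In line 5, only $d=0$ survives on the left, and $d=0,a$ survive on
the right. These are the terms displayed.
\end{proof}

\section{Rigged configurations}
\label{RC sec}

From here on $\la$ is a partition of $\sum_i|R_i|$, and $n$ is at least
$p$ and at least the length of $\la$. We follow the conventions of
\cite{KS}.

Let $\nu=(\nu^1,\nu^2,\dots)$ be a sequence of partitions, almost all
empty, and put $\nu^0=\emptyset$. Write $h_{k,j}$ for the height of column
$j$ of $\nu^k$. Then $m_{k,j}=h_{k,j}-h_{k,j+1}$ is the number of parts of
$\nu^k$ equal to $j$. Put $Q_j(\nu^k)=h_{k,1}+\dots+h_{k,j}$. One calls
$\nu$ a \textit{configuration} of type $(\la;R)$ if
\begin{equation*}
  |\nu^k|=\sum_i\mu_i\min(\eta_i,k)-(\la_1+\dots+\la_k)\qquad(k\ge1).
\end{equation*}
It is \textit{admissible} if all the \textit{vacancy numbers}
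\begin{equation*}
  P_{k,j}=Q_j(\nu^{k-1})-2Q_j(\nu^k)+Q_j(\nu^{k+1})
  +\sum_{i:\,\eta_i=k}\min(\mu_i,j)
\end{equation*}
with $k,j\ge1$ are nonnegative. The admissible configurations form the set
$C(\la;R)$. A \textit{rigging} $L$ of $\nu\in C(\la;R)$ chooses, for each
$k,j\ge1$, a partition $L_{k,j}$ inside the $m_{k,j}\times P_{k,j}$ box.
The pairs $(\nu,L)$ form the set $RC(\la;R)$. Put
\begin{equation*}
\begin{split}
  \cocharge(\nu)&=\sum_{k,j\ge1}h_{k,j}(h_{k,j}-h_{k+1,j})
   =\frac12\sum_{k,j\ge1}(h_{k-1,j}-h_{k,j})^2,\\
  \cocharge(\nu,L)&=\cocharge(\nu)+\sum_{k,j\ge1}|L_{k,j}|.
\end{split}
\end{equation*}
The generating function of $RC(\la;R)$ by cocharge is
\begin{equation*}
  RC_{\la;R}(q)=\sum_{\nu\in C(\la;R)}q^{\cocharge(\nu)}
  \prod_{k,j\ge1}\qbinom{P_{k,j}+m_{k,j}}{m_{k,j}}.
\end{equation*}

We encode $\nu$ by the chain of weights $\La^0,\La^1,\dots$ with entries
\begin{equation}\label{chain}
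  \La^j_k=Q_j(\nu^{k-1})-Q_j(\nu^k)+\sum_{i:\,\eta_i\ge k}\min(\mu_i,j).
\end{equation}
Then $P_{k,j}=\La^j_k-\La^j_{k+1}$, and $\nu$ is a configuration exactly
when $\La^j=\la$ for large $j$. In that case $\nu^k$ is empty for $k\ge n$,
so $\La^j\in\Z^n$ and $\La^j_n\ge0$. Admissibility therefore says that
every $\La^j\in\Z^n$ is dominant. In vector form,
\begin{equation}\label{increments}
  \La^0=0,\qquad \La^j-\La^{j-1}=r_j-h_j,
\end{equation}
where
\begin{equation*}
  r_j=\sum_{i:\,\mu_i\ge j}\omega_{\eta_i},\qquad
  h_j=\sum_{k<n}h_{k,j}\,\alpha_k .
\end{equation*}

For $\gamma\in\Z^n$ let $c(\gamma)=\sum_k\binom{\gamma_k}{2}$, so that
\begin{equation}\label{c add}
  c(\gamma+\delta)=c(\gamma)+c(\delta)+(\gamma,\delta).
\end{equation}
The constant $n(R)$ and the charge of \cite{KS} are
\begin{equation*}
  n(R)=\sum_{j\ge1}c(r_j),\qquad
  \charge(\nu)=\sum_{j\ge1}c(\La^j-\La^{j-1}).
\end{equation*}
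The entries of $h_j$ sum to zero, so
$c(r_j-h_j)=c(r_j)-(r_j,h_j)+\frac12(h_j,h_j)$. Also
$\cocharge(\nu)=\frac12\sum_j(h_j,h_j)$, and summation by parts gives
\begin{equation*}
  \sum_{k,j}P_{k,j}m_{k,j}=\sum_j(\La^j,h_j-h_{j+1})=\sum_j(r_j-h_j,h_j).
\end{equation*}
Adding these, we find
\begin{equation}\label{complement}
  \charge(\nu)+\cocharge(\nu)+\sum_{k,j}P_{k,j}m_{k,j}=n(R).
\end{equation}

\begin{thm}\label{main}
If $R$ is dominant, then
\begin{equation}\label{charge formula}
  K_{\la;R}(q)=\sum_{\nu\in C(\la;R)}q^{\charge(\nu)}
  \prod_{k,j\ge1}\qbinom{P_{k,j}+m_{k,j}}{m_{k,j}}.
\end{equation}
Equivalently, $\tK_{\la;R}(q):=q^{n(R)}K_{\la;R}(q^{-1})$ equals
$RC_{\la;R}(q)$.
\end{thm}

The equivalence follows from \eqref{complement}, since replacing $q$ by
$q^{-1}$ multiplies $\qbinom{P+m}{m}$ by $q^{-Pm}$.

\begin{ex}\label{running}
The running example of \cite{KS} has $\la=(5,4,3,2,2,1)$ and
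$R=((3,3),(2,2,2,2),(1,1,1))$. Its one admissible configuration is
$\nu=((1),(2,1),(2,1),(2,1),(1))$, with chain
\begin{equation*}
  \La^1=(2,2,2,1,1,1),\qquad \La^2=(4,3,3,2,2,1),\qquad \La^3=\la .
\end{equation*}
The three steps contribute $3$, $1$ and $0$ to the charge. The only
nonempty boxes are those with $(k,j)=(3,1)$ and $(3,2)$, and each has one
cell. So $K_{\la;R}(q)=q^4(1+q)^2$.
\end{ex}

\section{Constant terms}
\label{CT sec}

\subsection{Inverse operators}
Let $1\le a\le n$ and $j\ge0$. The factor $(1-x_l/x_i)^{-1}$ lies in
$1+\mm$ if $i<l$, and in $\mm$ if $i>l$. Also $x^I\in x^{\omega_a}\mm$ if
$|I|=a$ and $I\ne[a]$. Therefore
\begin{equation}\label{orders}
  A_{[a]}\in1+\mm,\qquad
  (x^I)^jA_I\in x^{j\omega_a}\mm^{j+1}\quad(|I|=a,\ I\ne[a]).
\end{equation}
Put $D^\circ_{a,j}=x^{j\omega_a}T_{[a]}$ and
$S=1-D_{a,j}(D^\circ_{a,j})^{-1}$. By \eqref{orders}, $S$ maps
$x^\delta\mm^r$ into $x^\delta\mm^{r+1}$ for all $\delta$ and $r\ge0$. So
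$D_{a,j}$ is invertible on $\FF$, with
\begin{equation}\label{inverse}
  D_{a,j}^{-1}=(D^\circ_{a,j})^{-1}(1+S+S^2+\dotsb).
\end{equation}
When this series is applied to an element of $\FF$, each coefficient is a
finite sum.

By \eqref{rel1} we may define, for $\gamma=\sum_{a=1}^ng_a\omega_a\in\Z^n$,
\begin{equation*}
  D_j^\gamma=\prod_{a=1}^nD_{a,j}^{\,g_a}.
\end{equation*}
This operator maps $x^\delta\mm^r$ bijectively onto
$x^{\delta+j\gamma}\mm^r$. Since $(\omega_a,\omega_b)=\min(a,b)$, relation
\eqref{rel2} becomes
\begin{equation}\label{commute}
  D_j^\gamma D_{j+1}^\delta=q^{(\gamma,\delta)}D_{j+1}^\delta D_j^\gamma .
\end{equation}

\begin{lem}\label{ratio}
Let $X_j^\gamma=q^{-c(-\gamma)}D_{j+1}^{-\gamma}D_j^\gamma$, where $j\ge0$.
Then for all $\gamma,\delta\in\Z^n$,
\begin{equation*}
  X_j^\gamma x^\delta\in x^{\delta-\gamma}(1+\mm^{j+1}).
\end{equation*}
\end{lem}

\begin{proof}
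Consider the isomorphisms induced between the quotients
$x^\delta\OO/x^\delta\mm^{j+1}$. We must show that $X_j^\gamma$ induces
multiplication by $x^{-\gamma}$. By \eqref{commute} and \eqref{c add},
$X_j^\gamma X_j^{\gamma'}=X_j^{\gamma+\gamma'}$, so we may take
$\gamma=\omega_a$. By \eqref{orders}, $D_{a,j}$ and $D_{a,j+1}$ induce the
same maps as $A_{[a]}D^\circ_{a,j}$ and $A_{[a]}D^\circ_{a,j+1}$. In
$D_{a,j+1}^{-1}D_{a,j}$ the factor $A_{[a]}$ cancels, leaving
$T_{[a]}^{-1}x^{-\omega_a}T_{[a]}=q^ax^{-\omega_a}$. Finally
$c(-\omega_a)=a$.
\end{proof}

\subsection{Symmetry in two variables}
For $1\le b<n$ let $\FF_b$ be the space of series in $\FF$ that are
unchanged when $x_b$ and $x_{b+1}$ are exchanged in every monomial. Let
$\Delta=\prod_{i<l}(x_i-x_l)$, and write $\langle f\rangle$ for the
constant term of $\Delta f$. If $f\in\FF_b$, then the exchange sends
$\Delta f$ to its negative and fixes its constant term. Hence
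\begin{equation}\label{antisym}
  \langle f\rangle=0\qquad\text{for }f\in\FF_b .
\end{equation}

\begin{lem}\label{symmetry}
Let $1\le a\le n$ and $j\ge0$. Then $D_{a,j}$ preserves $\FF_b$. If
$a\ne b$, so does $D_{a,j}^{-1}$.
\end{lem}

\begin{proof}
Let $w$ be the exchange. It acts as an automorphism of the ring
$\FF\cap w\FF$. This ring is stable under each $T_I$. It contains
$(x_i-x_l)^{-1}$ whenever $\{i,l\}\ne\{b,b+1\}$, because $w$ then preserves
the order of $i$ and $l$.

Let $f\in\FF_b$ and $g=(x_b-x_{b+1})D_{a,j}f$. When $g$ is expanded by
\eqref{D def}, each term lies in $\FF\cap w\FF$, and $w$ sends the term of
$I$ to minus the term of $wI$. So $wg=-g$. The exponents of $g$ on a line
$\delta+\Z\alpha_b$ are bounded in the direction of $\alpha_b$ and are
permuted by $w$, so they are finite in number. The part of $g$ on each line
is thus a Laurent polynomial antisymmetric under $w$, and its quotient by
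$x_b-x_{b+1}$ is symmetric. In $\FF$, division by $x_b-x_{b+1}$ acts on
each line separately. Hence $D_{a,j}f\in\FF_b$.

If $a\ne b$, then $D^\circ_{a,j}$ commutes with $w$. So every term of
\eqref{inverse} preserves $\FF_b$, and so does the sum.
\end{proof}

\subsection{Binomial expansion}
For dominant $\sigma\in\Z^n$ and $\beta=\sum_am_a\alpha_a\in\Gamma$ put
\begin{equation*}
  B(\sigma,\beta)=\prod_{a=1}^{n-1}\qbinom{\sigma_a-\sigma_{a+1}+m_a}{m_a}.
\end{equation*}
For any weight $\sigma$ we abbreviate $\sigma+\rho$ to $\bs$.

\begin{lem}\label{expansion}
If $j\ge1$ and $\sigma$ is dominant, then
\begin{equation*}
  D_{j+1}^{-\bs}=q^{-(\bs,\bs)}\sum_{\beta\in\Gamma}B(\sigma,\beta)\,
  D_j^{-2\bs}D_{j-1}^{\bs}D_j^{-\beta}.
\end{equation*}
\end{lem}

\begin{proof}
Put $Z^\gamma=q^{-(\gamma,\gamma)}D_j^{-2\gamma}D_{j-1}^\gamma$, and for
$a<n$ put
\begin{equation*}
  Y_a=D_j^{-\alpha_a}=D_{a+1,j}D_{a-1,j}D_{a,j}^{-2}.
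\end{equation*}
The $Y_a$ commute and map $x^\delta\mm^r$ into $x^\delta\mm^{r+j}$, so power
series in them act on $\FF$. By \eqref{commute},
\begin{equation*}
  Z^\gamma Z^\delta=Z^{\gamma+\delta},\quad
  Y_aZ^\gamma=q^{(\alpha_a,\gamma)}Z^\gamma Y_a,\quad
  Z^{\omega_a}=q^aD_{a,j-1}D_{a,j}^{-2}.
\end{equation*}
Relation \eqref{rel3} now reads $D_{a,j+1}^{-1}=Z^{\omega_a}(1-Y_a)^{-1}$
for $a<n$, and $D_{n,j+1}^{-1}=Z^{\omega_n}$. For $a<n$ and $P\ge0$ the
$q$-binomial theorem gives
\begin{equation*}
  D_{a,j+1}^{-P-1}=Z^{(P+1)\omega_a}\prod_{i=0}^P(1-q^iY_a)^{-1}
  =Z^{(P+1)\omega_a}\sum_{m\ge0}\qbinom{P+m}{m}Y_a^m .
\end{equation*}
Take $P=\sigma_a-\sigma_{a+1}$, multiply over $a<n$, and include the factor
$D_{n,j+1}^{-\sigma_n}=Z^{\sigma_n\omega_n}$. Since $Y_a$ commutes with
$Z^{\omega_b}$ for $b\ne a$, the product is
$Z^{\bs}\sum_\beta B(\sigma,\beta)D_j^{-\beta}$.
\end{proof}

\subsection{The recurrence}
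Let $R$ be dominant. Put $\theta_j=r_j-r_{j+1}$, which is the sum of the
$\omega_{\eta_i}$ with $\mu_i=j$. Define $G_0=1$ and
$G_j=D_j^{\theta_j}G_{j-1}$. By Proposition \ref{product} each $G_j$ is a
symmetric polynomial, and $G_j=G_R$ for $j\ge\mu_1$. For $j\ge0$ and
$\sigma,\tau\in\Z^n$ define
\begin{equation}\label{F def}
  F_j(\sigma,\tau)=q^{-c(-\bs)}
  \bigl\langle D_{j+1}^{-\bs}D_j^{\bt}\,G_j\bigr\rangle .
\end{equation}

\begin{prop}\label{F prop}
Let $\tau$ be dominant.
\begin{enumerate}
\item If $\sigma$ is not dominant, then $F_j(\sigma,\tau)=0$.
\item If $\sigma$ is dominant, then $F_0(\sigma,\tau)$ is $1$ for
$\sigma=0$ and is $0$ otherwise.
\item $F_j(\la,\la)=K_{\la;R}(q)$ for all large $j$.
\item If $\sigma$ is dominant and $j\ge1$, then
\begin{equation*}
  F_j(\sigma,\tau)=\sum_{\beta\in\Gamma}q^{c(\sigma-\kappa)}
  B(\sigma,\beta)\,F_{j-1}(\kappa,\sigma),
\end{equation*}
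where $\kappa=2\sigma-\tau-\theta_j+\beta$. Only finitely many terms are
nonzero.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Choose $b$ with $\sigma_b<\sigma_{b+1}$. In \eqref{F def} the exponent
of $D_{b,j+1}$ is $\sigma_{b+1}-\sigma_b-1\ge0$, and that of $D_{b,j}$ is
$\tau_b-\tau_{b+1}+1>0$. By Lemma \ref{symmetry} the series inside the
brackets lies in $\FF_b$, and \eqref{antisym} applies.

(2) Every $D_0^\gamma$ fixes $1$, so
$F_0(\sigma,\tau)=\langle X_0^{\bs}1\rangle$. We have
$\Delta\in x^\rho(1+\mm)$, so by Lemma \ref{ratio} this is the constant term
of an element of $x^{-\sigma}(1+\mm)$. It is $1$ if $\sigma=0$. It can be
nonzero only if $-\sigma\in\Gamma$. In that case dominance gives
$(\sigma,-\sigma)\ge0$, so $\sigma=0$.

(3) For $j\ge\mu_1$ we have
$F_j(\la,\la)=\langle X_j^{\la+\rho}G_R\rangle$. By Lemma \ref{ratio},
$\Delta X_j^{\la+\rho}G_R$ differs from $x^{-\la-\rho}\Delta G_R$ by an
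element of $\sum_\delta x^{\delta-\la}\mm^{j+1}$, where $\delta$ runs over
the finitely many exponents of $G_R$. For large $j$ the difference has no
constant term. The coefficient of $x^{\la+\rho}$ in $\Delta G_R$ is the
coefficient of $s_\la$ in $G_R$.

(4) Apply Lemma \ref{expansion} to
$D_j^{\bt}G_j=D_j^{\bt+\theta_j}G_{j-1}$, and note that
$\bt+\theta_j-\beta=2\bs-\bk$. Moving $D_{j-1}^{\bs}$ to the right by
\eqref{commute} gives
\begin{equation*}
  D_{j+1}^{-\bs}D_j^{\bt}G_j=\sum_{\beta\in\Gamma}
  q^{(\bs,\sigma-\kappa)}B(\sigma,\beta)\,D_j^{-\bk}D_{j-1}^{\bs}G_{j-1}.
\end{equation*}
The term of $\beta$ lies in $x^{-j\beta}\sum_\delta x^\delta\OO$ for a fixed
finite set of weights $\delta$. So only finitely many terms contribute to
$\langle\,\cdot\,\rangle$. The powers of $q$ agree because, by
\eqref{c add},
\begin{equation*}
  (\bs,\sigma-\kappa)+c(-\bk)-c(-\bs)=c(\sigma-\kappa).\qedhere
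\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{F prop}(3), choose $N\ge|\la|$ with
$K_{\la;R}(q)=F_N(\la,\la)$. Apply (4) for $j=N,N-1,\dots,1$. After each
step use (1) to discard the terms in which $\kappa$ is not dominant, and at
the end use (2). The result is
\begin{equation}\label{iterated}
  K_{\la;R}(q)=\sum_{\beta_1,\dots,\beta_N}\ \prod_{j=1}^N
  q^{c(\sigma^j-\sigma^{j-1})}B(\sigma^j,\beta_j).
\end{equation}
Here the weights $\sigma^j$ are defined by
\begin{equation*}
  \sigma^{N+1}=\sigma^N=\la,\qquad
  \sigma^{j-1}=2\sigma^j-\sigma^{j+1}-\theta_j+\beta_j,
\end{equation*}
and the sum is over those $\beta_1,\dots,\beta_N\in\Gamma$ for which every
$\sigma^j$ is dominant and $\sigma^0=0$.

Writing $\beta_j=\sum_km_{k,j}\alpha_k$ identifies $\Gamma^N$ with the
sequences $\nu=(\nu^1,\dots,\nu^{n-1})$ of partitions with parts at most
$N$. These include all configurations of type $(\la;R)$. Summing the
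recursion for $\sigma^j$ gives
\begin{equation*}
  \sigma^j-\sigma^{j-1}=\sum_{i=j}^N(\theta_i-\beta_i)=r_j-h_j,
\end{equation*}
so $\sigma^j=\sigma^0+\La^j$ by \eqref{increments}. Thus $\sigma^0=0$ if and
only if $\La^N=\la$, that is, if and only if $\nu$ is a configuration. Then
$\sigma^j=\La^j$, and dominance of these weights is admissibility. So
\eqref{iterated} and \eqref{charge formula} agree term by term.
\end{proof}

\section{Transpose bijection}
\label{transpose sec}

In this section $R$ is arbitrary, and $R^t$ is the sequence of transposed
rectangles. The following bound on the chain \eqref{chain} is proved in the
appendix.

\begin{lem}\label{bound}
Let $\nu\in C(\la;R)$, $k\ge1$ and $j\ge0$. Then
$\La^j_k\ge\min(\la_k,j)$, with equality if $j\ge\la_k$. Moreover no part
of $\nu^k$ exceeds $\la_{k+1}$.
\end{lem}

\begin{thm}\label{transpose}
There is a bijection $(\nu,L)\mapsto(\nh,\Lh)$ from $RC(\la;R)$ to
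$RC(\la^t;R^t)$ such that
\begin{equation*}
  \cocharge(\nu,L)+\cocharge(\nh,\Lh)=n(R).
\end{equation*}
In particular \eqref{intro transpose} holds.
\end{thm}

\begin{proof}
Quantities attached to $\nh$ and $(\la^t;R^t)$ carry a hat. Given
$\nu\in C(\la;R)$, put
\begin{equation}\label{hat h}
  \hh_{j,k}=\La^j_k-\min(\la_k,j).
\end{equation}
By Lemma \ref{bound} these integers are nonnegative, and they vanish for
$j\ge\la_k$. They weakly decrease in $k$. Indeed $\hh_{j,k+1}=0$ if
$j>\la_{k+1}$, while
\begin{equation}\label{hat m}
  \hh_{j,k}-\hh_{j,k+1}=P_{k,j}\ge0\qquad\text{if }j\le\la_{k+1}.
\end{equation}
Let $\nh^j$ be the partition with column heights
$\hh_{j,1},\hh_{j,2},\dots$. It is empty for $j=0$ and for $j\ge\la_1$.
Taking partial sums in $k$ shows that \eqref{hat h} is equivalent to
\begin{equation}\label{symmetric}
  Q_j(\nu^k)+Q_k(\nh^j)
  =\sum_i\min(\eta_i,k)\min(\mu_i,j)-\sum_{i\le k}\min(\la_i,j)
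\end{equation}
for all $j,k\ge0$. The last sum counts the cells of $\la$ in the first $k$
rows and first $j$ columns. So \eqref{symmetric} is unchanged when
$(\nu,\la,R,k)$ is exchanged with $(\nh,\la^t,R^t,j)$, and therefore
\begin{equation*}
  \widehat{\La}^k_j=h_{k,j}+\min(\la^t_j,k).
\end{equation*}
The right side weakly decreases in $j$, and equals $\la^t_j$ for large $k$.
Hence $\nh\in C(\la^t;R^t)$, and the same construction applied to $\nh$
returns $\nu$.

Next we compare the boxes. Suppose $m_{k,j}>0$ and $P_{k,j}>0$. Then
$j\le\la_{k+1}$ by Lemma \ref{bound}, so $\widehat{m}_{j,k}=P_{k,j}>0$ by
\eqref{hat m}. The same reasoning for $\nh$ now gives
$m_{k,j}=\widehat{P}_{j,k}$. By symmetry, box $(k,j)$ of $\nu$ and box
$(j,k)$ of $\nh$ are either both empty or transposes of each other. Define
$\Lh_{j,k}$ to be the transpose of the complement of $L_{k,j}$ in its box.
This is a bijection on riggings.

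Finally, for each $k$ the differences $\hh_{j-1,k}-\hh_{j,k}$ sum to zero
over $j\ge1$, so
\begin{equation*}
  \cocharge(\nh)=\sum_{j,k\ge1}\binom{\hh_{j-1,k}-\hh_{j,k}}{2}.
\end{equation*}
Put $d=\La^j_k-\La^{j-1}_k$. If $j\le\la_k$, the difference is $1-d$, and
$\binom{1-d}{2}=\binom d2$. If $j>\la_k$, both the difference and $d$ vanish
by Lemma \ref{bound}. Thus $\cocharge(\nh)=\charge(\nu)$. Since
$|L_{k,j}|+|\Lh_{j,k}|=P_{k,j}m_{k,j}$, the theorem follows from
\eqref{complement}.
\end{proof}

\begin{ex}
In Example \ref{running}, formula \eqref{hat h} gives the column heights
$(1,1,1)$, $(2,1,1)$, $(2,1)$ and $(1)$. So $\nh=((3),(3,1),(2,1),(1))$,
which has cocharge $4$.
\end{ex}

\section{Monotonicity and special cases}
\label{cons sec}

\subsection{Enumeration and symmetries}
At $q=1$ the operator $D_{a,j}$, for $j\ge0$, is multiplication by
$s_{(j^a)}(x)$, by \eqref{coset}. So $K_{\la;R}(1)=LR^\la_R$. The set
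$RC(\la;R)$ does not depend on the order of $R$, so Theorem \ref{main} gives
\begin{equation*}
  |RC(\la;R)|=LR^\la_R
\end{equation*}
for every sequence of rectangles. For dominant $R$ it also shows that
$K_{\la;R}(q)$ and $\tK_{\la;R}(q)$ lie in $\NN[q]$ and are the same for all
dominant orderings. Together the two theorems give
\begin{equation}\label{dual form}
  K_{\la;R}(q)=RC_{\la^t;R^t}(q),\qquad K_{\la^t;R'}(q)=\tK_{\la;R}(q),
\end{equation}
where $R$ is dominant and $R'$ is a dominant ordering of $R^t$.

\subsection{Monotonicity}
Let $\tau^j(R)$ be the partition formed by the heights of the rectangles of
width $j$. Suppose that $R$ and $R'$ are dominant, and that $\tau^j(R)$
dominates $\tau^j(R')$ for every $j$. This means that the two partitions
have equal size and $Q_k(\tau^j(R))\le Q_k(\tau^j(R'))$ for all $k$. The
types $(\la^t;R^t)$ and $(\la^t;(R')^t)$ then have the same configurations,
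and the vacancy numbers for the second type are at least those for the
first. By \eqref{dual form}, $K_{\la;R}(q)\le K_{\la;R'}(q)$
coefficientwise.

\subsection{Special cases}
If every $R_i$ is one row and $\mu$ is a partition, the definition of
$K_{\la;R}(q)$ is a standard formula for the Kostka-Foulkes polynomial
$K_{\la,\mu}(q)$ \cite[III.6]{Mac}. Theorem \ref{main} is then the formula
of \cite{KR}.

Let $|\la|=N$. Stembridge's formula for the two-column Macdonald-Kostka
polynomials \cite{St,Fi} is built from the polynomials defined by
\begin{equation*}
  M^0_m=K_{\la,(2^m,1^{N-2m})}(q),\qquad
  M^{d+1}_m=M^d_m-q^{N-2m-d-1}M^d_{m+1}.
\end{equation*}
By \eqref{rel3}, $D_{2,1}=D_{1,1}^2-qD_{1,2}D_{1,0}$. By \eqref{rel2},
$D_{1,0}$ multiplies $D_{2,1}^dD_{1,1}^{N-2m-2d-2}1$ by $q^{N-2m-d-2}$. So
the polynomials $D_{1,2}^mD_{2,1}^dD_{1,1}^{N-2m-2d}1$ satisfy the same
recurrence. Hence $M^d_m=K_{\la;R}(q)$, where $R$ consists of $m$ copies of
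$(2)$, then $d$ copies of $(1,1)$, then $N-2m-2d$ copies of $(1)$. Theorem
\ref{main} now gives the rigged configuration formula for $M^d_m$ found in
\cite{KS}.

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{bound}]
Let $u_k$ be the largest of $\nu^{k-1}_1$, $\nu^k_1$ and the $\mu_i$ with
$\eta_i\ge k$. By \eqref{chain},
\begin{equation*}
  \La^j_k-\La^{j-1}_k
  =h_{k-1,j}-h_{k,j}+\#\{i:\eta_i\ge k,\ \mu_i\ge j\}.
\end{equation*}
This increment is at least $1$ for $\nu^k_1<j\le u_k$, and it is $0$ for
$j>u_k$. We show by descending induction on $k$ that $\La^j_k\ge j$ for
$0\le j\le u_k$. For large $k$ we have $u_k=0$, and the claim is trivial.
If $j\le\nu^k_1$, then $j\le u_{k+1}$, so admissibility and induction give
$\La^j_k\ge\La^j_{k+1}\ge j$. The bound on the increments extends this to
all $j\le u_k$. For $j\ge u_k$ the entry $\La^j_k$ is constant, and so
equals $\la_k$. In particular $\la_k\ge u_k$. This proves the inequality and
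the case of equality. Lastly, $\nu^k_1\le u_{k+1}\le\la_{k+1}$.
\end{proof}

\end{document}
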